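\documentclass[11pt,oneside]{amsart}
\usepackage[hmargin=2.3cm,vmargin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Nz}{\mathbb N}
\newcommand{\Rz}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Cartan subalgebras in Kirchberg algebras arising from words over groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05, 22A22; Secondary 46L35, 46L80}

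\begin{abstract}
We give a short proof of a theorem of Chen and Li, according to which every UCT Kirchberg algebra contains pairwise non-conjugate Cartan subalgebras indexed by the non-free torsion-free abelian groups of finite rank. It rests on one construction, which turns an ample groupoid into a minimal, topologically principal one without changing its K-theory or losing its isotropy. The argument applies to all non-cyclic countable amenable groups, and two of the resulting Cartan subalgebras are conjugate precisely when the groups are isomorphic.
\end{abstract}

\maketitle
\setlength{\parindent}{0cm} \setlength{\parskip}{0.25cm}

\section{Introduction}

Renault's theory of Cartan subalgebras \cite{Ren08} translates between C*-algebras and topological dynamics. A topologically principal \'etale groupoid gives a Cartan subalgebra of its C*-algebra, and the groupoid can be recovered from this inclusion. In particular, isotropy groups are conjugacy invariants of Cartan subalgebras. Li and Renault \cite[\S~5]{LR} used them to find infinitely many conjugacy classes in each UCT Kirchberg algebra. Chen and Li \cite{CL} went further and produced one class for every torsion-free abelian group $\Gamma$ of finite rank which is not free abelian.

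Their proof embeds $\Gamma$ into $\Rz$ and identifies $\cO_\infty$ with the semigroup C*-algebra of the free product of $\Zz_{\geq 0}$ and the positive cone of $\Gamma$. This identification draws on their analysis of normal forms, invariant subspaces and nuclearity for graphs of monoids, and on a K-theory formula based on the Baum--Connes conjecture with coefficients. The resulting groupoid is then multiplied by a model for the given Kirchberg algebra, taken from \cite{Spi,LR}.

The purpose of this note is to reach the same conclusion directly. The main point is that isotropy is easy to insert as long as we do not ask for simplicity. The product of the Cuntz groupoid with $\Gamma$ has C*-algebra $\cO_2 \otimes C^*_r(\Gamma)$, whose K-theory vanishes, so it can be added to any groupoid as a disjoint summand. Simplicity is arranged afterwards. The two steps are as follows:
\begin{itemize}
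\item Using a disjoint union, we write down a groupoid $\cH$ with the required K-theory and isotropy. It is neither minimal nor topologically principal (Lemma~\ref{lem:H}).
\item We let $\cH$ act on the first letter of words, and we adjoin the maps which put a letter in front of a word. The germs form a groupoid whose C*-algebra is a Kirchberg algebra, with the same K-theory as $C^*_r(\cH)$. The isotropy of $\cH$ reappears at the finite words (Theorem~\ref{thm:words}).
\end{itemize}
No order on $\Gamma$ is involved, and we obtain the following.

\begin{theorem*}[see Theorem~\ref{thm:main}]
Let $A$ be a UCT Kirchberg algebra. To each non-cyclic countable amenable group $\Gamma$ one can assign a Cartan subalgebra $B_\Gamma \subseteq A$ in such a way that
\begin{enumerate}
\item[(i)] $\Spec B_\Gamma$ is the Cantor space for unital $A$, and the non-compact locally compact Cantor space for non-unital $A$;
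\item[(ii)] $(A,B_\Gamma) \cong (A,B_\Lambda)$ if and only if $\Gamma \cong \Lambda$.
\end{enumerate}
\end{theorem*}

The second space in (i) is the product of the Cantor space with $\Nz$. In (ii), an isomorphism of pairs is an automorphism of $A$ carrying $B_\Gamma$ onto $B_\Lambda$. A torsion-free abelian group of finite rank is countable and amenable, and it is non-cyclic if it is not free abelian. So the statement contains the theorem in the introduction of \cite{CL}. We use no result of \cite{CL}, nor the models of \cite{Spi,LR}. The general results we do use are stated in \S~\ref{s:prelim}.

Several ideas below come from earlier work. The C*-algebra of our groupoid of words is an instance of Kumjian's construction \cite{Kum}, which embeds a unital separable C*-algebra KK-equivalently into a purely infinite simple one. In our setting, simplicity and pure infiniteness can be read off from the groupoid. When $\cH$ is just a space, the construction is a topological graph as in Katsura's work \cite{Kat08}; Evington and Sibbel \cite{ES26a} use this graph to build principal models. Groupoid models for Toeplitz algebras of general groupoid correspondences are developed by Meyer \cite{Mey}, and a different KK-preserving construction on groupoids appears in \cite{BCSS}. The idea of realizing $K_0$ by a graph and $K_1$ by a product of two graphs is Spielberg's \cite{Spi}. Recovering $\Gamma$ as an isotropy group is the strategy of \cite{CL}. What we add is the summand $\cO_2 \otimes C^*_r(\Gamma)$, together with the observation that Kumjian's construction keeps its isotropy while making the groupoid topologically principal.

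\begin{remark*}
Cartan subalgebras of Kirchberg algebras have recently been distinguished in other ways, for instance by dynamic asymptotic dimension \cite{ES25} and by groups of Cartan-fixing automorphisms \cite{Kom}. Every UCT Kirchberg algebra is now also known to have a principal groupoid model \cite{ES26b}. These results are not needed here.
\end{remark*}

\section{Groupoids and their C*-algebras}
\label{s:prelim}

\subsection{Preliminaries}

By an \emph{ample groupoid} we mean a second countable, locally compact, Hausdorff, \'etale groupoid $\cG$ with non-empty, totally disconnected unit space $\cG^{(0)}$. We write $r$ and $s$ for range and source, $\cG_x := s^{-1}(x)$, $\cG_x^x$ for the isotropy group at $x$, and $\lambda_x$ for the regular representation of $C^*_r(\cG)$ on $\ell^2 \cG_x$. The groupoid is \emph{topologically principal} if the units with trivial isotropy are dense, and \emph{minimal} if all orbits are dense. For a unital C*-algebra $D$, put $K_*(D) := (K_0(D),[1]_0,K_1(D))$.

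We need the following standard results.
\begin{enumerate}
\item[(F1)] If $\cG$ is a topologically principal ample groupoid, then $C_0(\cG^{(0)})$ is a Cartan subalgebra of $C^*_r(\cG)$, and this pair determines $\cG$ up to isomorphism \cite[\S\S~4--5]{Ren08}.
\item[(F2)] If $\cG$ is moreover minimal, then $C^*_r(\cG)$ is simple \cite[II.4.6]{Ren80}. It is purely infinite if, in addition, every non-empty open subset of $\cG^{(0)}$ contains a compact open set $V$ which some compact open bisection maps onto a proper subset of $V$ \cite[Proposition~2.4]{AD}.
\item[(F3)] Unital UCT Kirchberg algebras with isomorphic $K_*$ are isomorphic (Kirchberg--Phillips, see \cite[Theorem~8.4.1]{Ror}). A non-unital Kirchberg algebra $A$ is stable \cite{Zha}, so that $A \cong pAp \otimes \cK$ for any non-zero projection $p \in A$ \cite{Bro}.
\item[(F4)] Let $M_0$, $M_1$ be countable abelian groups, with $M_1$ free, and let $m \in M_0$. There are a countable, row-finite, strongly connected graph $E$ without sinks and a vertex $v$ such that $(K_0(C^*(E)),[p_v]_0,K_1(C^*(E))) \cong (M_0,m,M_1)$ \cite{Szy}.
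\end{enumerate}
We also use the K\"unneth formula, and the stability of the class of separable nuclear UCT algebras under direct sums, tensor products and passage to KK-equivalent nuclear algebras \cite[\S\S~22--23]{Bla}.

Our invariant disregards countable sets of units, which saves us from computing isotropy at periodic points.

\begin{definition}
For an ample groupoid $\cG$, let $I(\cG)$ be the set of isomorphism classes of non-cyclic groups $\Gamma$ such that $\cG_x^x \cong \Gamma$ for uncountably many $x \in \cG^{(0)}$.
\end{definition}

\subsection{Toeplitz algebras}

Let $D$ be a separable unital C*-algebra, $\Sigma$ a countable set, and $\pi$ a faithful unital representation of $D$ on $\ell^2\Sigma$. On $\bigoplus_{n \geq 1} (\ell^2\Sigma)^{\otimes n}$, consider the operators $\pi(d) \otimes 1$, $d \in D$, which act on the first tensor factor of each summand, and the isometries $L_a \colon \xi \mapsto \delta_a \otimes \xi$, $a \in \Sigma$. Let $\cT(\pi)$ be the C*-algebra they generate.

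This is Pimsner's Toeplitz algebra of the $D$-correspondence $Y = \ell^2\Sigma \otimes D$, with left action through $\pi$ on the first factor. Indeed, $Y^{\otimes n} \otimes_\pi \ell^2\Sigma \cong (\ell^2\Sigma)^{\otimes (n+1)}$, so our Hilbert space is the Fock module of $Y$ tensored with $\pi$. Under this identification, the creation operator of $\delta_a \otimes d$ becomes $L_a(\pi(d) \otimes 1)$, and the representation is faithful because $\pi$ is. The general theory of Toeplitz algebras therefore gives:
\begin{enumerate}
\item[(F5)] The unital embedding $D \to \cT(\pi)$ is a KK-equivalence \cite[Theorem~4.4]{Pim}, and $\cT(\pi)$ is nuclear if $D$ is \cite[Theorem~7.2]{Kat04}.
\end{enumerate}

\section{The groupoid of words}

In this section, $\cH$ is an ample groupoid with compact unit space $X$. We fix a sequence $(x_i)_{i \in \Nz}$ in $X$ which visits each non-empty open set infinitely often. From these data we construct the groupoid in the following theorem.

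\begin{theorem}
\label{thm:words}
Assume that $C^*_r(\cH)$ is nuclear and satisfies the UCT. Then there is a topologically principal ample groupoid $\cG$, whose unit space is the Cantor space, such that $C^*_r(\cG)$ is a unital UCT Kirchberg algebra,
\[
 K_*(C^*_r(\cG)) \cong K_*(C^*_r(\cH)) \qquad \text{and} \qquad I(\cG) = I(\cH).
\]
\end{theorem}

\subsection{The space of words}

Our alphabet is the countable set
\[
 \Sigma := \coprod_i \cH_{x_i} = \{ (h,i) : i \in \Nz, \ h \in \cH_{x_i} \}.
\]
Put $\rho(h,i) := r(h)$, and $g(h,i) := (gh,i)$ whenever $s(g) = r(h)$. This action of $\cH$ on $\Sigma$ is free: $ga = a$ forces $g$ to be a unit. Moreover, each non-empty open subset of $X$ contains $\rho(a)$ for infinitely many $a \in \Sigma$.

Let $\Sigma^*$ be the set of finite strings of letters, including the empty one, and set
\[
 \Omega := \Sigma^{\Nz} \amalg \{ \mu x : \mu \in \Sigma^*, \ x \in X \}.
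\]
We call elements of the first part \emph{infinite words} and elements of the second part \emph{finite words}. A word is thus either a point $x \in X$, or it is of the form $aw$ for unique $a \in \Sigma$ and $w \in \Omega$. Define $\rho \colon \Omega \to X$ by $\rho(x) := x$ and $\rho(aw) := \rho(a)$. An element $g \in \cH$ acts on the words in $\rho^{-1}(s(g))$ by
\[
 g \cdot x := r(g), \qquad g \cdot (aw) := (ga)w.
\]
For $\mu \in \Sigma^*$ and clopen $V \subseteq X$, let $Z(\mu,V) := \{ \mu w : \rho(w) \in V \}$. In particular, $Z(\mu,X)$ is the cylinder $\mu\Omega$. We give $\Omega$ the topology generated by these sets and their complements. An infinite word then has the cylinders of its prefixes as a neighbourhood basis. A finite word $\mu x$ has the neighbourhood basis
\begin{equation}
\label{e:nbhd}
 Z(\mu,V) \setminus \bigcup_{a \in F} \mu a \Omega, \qquad x \in V, \quad F \subseteq \Sigma \text{ finite}.
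\end{equation}

\begin{lemma}
\label{lem:Omega}
Each non-empty open subset of $\Omega$ contains a cylinder $\mu\Omega$ with $\mu$ non-empty, and $\Omega$ is a Cantor space.
\end{lemma}
\begin{proof}
The set \eqref{e:nbhd} contains $\mu a\Omega$ for any $a \notin F$ with $\rho(a) \in V$, and such letters exist. This proves the first claim, and it rules out isolated points. The countably many clopen sets $Z(\mu,V)$ separate points, so $\Omega$ is metrizable and totally disconnected.

For compactness, take a sequence $(w_n)$ in $\Omega$. If each letter begins only finitely many $w_n$, then any subsequence along which $\rho(w_n)$ converges to some $x \in X$ converges to $x$. Otherwise, keep infinitely many terms which begin with the same letter $a_1$, remove that letter, and repeat. If this stops after $k$ steps, a subsequence of the original sequence converges to some $a_1 \dotsm a_k x$. If it never stops, a diagonal subsequence converges to $a_1 a_2 \dotsm$.
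\end{proof}

\subsection{Germs and isotropy}

For $\mu \in \Sigma^*$, let $t_\mu \colon \Omega \to \mu\Omega$ be the map $w \mapsto \mu w$. For a compact open bisection $U \subseteq \cH$, let $\theta_U \colon \rho^{-1}(s(U)) \to \rho^{-1}(r(U))$ send $w$ to $g \cdot w$, where $g$ is the element of $U$ with source $\rho(w)$. Similarly, we write $Ua$ for the image of a letter $a$ with $\rho(a) \in s(U)$. The preimage of a set $Z(\nu,V)$ under $t_a$ or $\theta_U$ is again of this form or empty. Hence all these maps are homeomorphisms between compact open subsets of $\Omega$. As partial maps, they satisfy $\theta_U \theta_{U'} = \theta_{UU'}$, $\theta_U^{-1} = \theta_{U^{-1}}$ and
\begin{equation}
\label{e:rel}
 t_a^{-1} t_b = \begin{cases} \mathrm{id} & \text{if } a = b, \\ \emptyset & \text{otherwise,} \end{cases}
 \qquad
 \theta_U t_a = \begin{cases} t_{Ua} & \text{if } \rho(a) \in s(U), \\ \emptyset & \text{otherwise.} \end{cases}
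\end{equation}
It follows that the countable set
\[
 \cS := \{ t_\mu \theta_U t_\nu^{-1} : \mu, \nu \in \Sigma^*, \ U \subseteq \cH \text{ a compact open bisection} \}
\]
is closed under composition and inversion. It contains each $t_\mu$, since $\theta_X = \mathrm{id}$.

\begin{definition}
Let $\cG$ be the groupoid of germs $[\sigma,w]$, where $\sigma \in \cS$ and $w$ lies in the domain of $\sigma$.
\end{definition}

Two such maps have the same germ at $w$ if they agree near $w$. With the usual topology, $\cG$ is a second countable \'etale groupoid with unit space $\Omega$, in which the germs of each $\sigma$ form a compact open bisection. The germ $[\sigma,w]$ is a unit exactly when $w$ lies in the interior of the fixed point set $\Fix \sigma$.

\begin{lemma}
\label{lem:fix}
Let $\sigma = t_\mu \theta_U t_\nu^{-1}$.
\begin{enumerate}
\item[(i)] If $\mu \neq \nu$, then $\sigma$ has at most one fixed point.
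\item[(ii)] If $\mu = \nu$, then the interior of $\Fix\sigma$ is the clopen set $Z(\mu, U \cap X)$, and it contains all infinite words fixed by $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If there is a fixed point, one of $\mu$, $\nu$ is a prefix of the other. Passing to $\sigma^{-1}$ if necessary, we may assume $\mu = \nu\kappa$ with $\kappa$ non-empty. If $\nu w$ is fixed, then $w = \kappa w'$, where $w' := \theta_U(w)$. Hence $w' = \theta_U(\kappa w') = \kappa' w'$, where $\kappa'$ arises from $\kappa$ by applying $U$ to the first letter. This forces $w = \kappa \kappa' \kappa' \kappa' \dotsm$.

(ii) We may assume that $\mu$ is empty. The set $U \cap X$ is clopen in $X$ because $\cH$ is Hausdorff, and $\theta_U$ is the identity on $\rho^{-1}(U \cap X)$. On the rest of its domain, $\theta_U$ moves every word which begins with a letter, since $\cH$ acts freely on $\Sigma$. These words include the infinite ones, and they are dense by Lemma~\ref{lem:Omega}.
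\end{proof}

\begin{lemma}
\label{lem:fibre}
For $x \in X$, there is a bijection
\[
 \Sigma^* \times \cH_x \to \cG_x, \qquad (\mu,h) \mapsto [t_\mu \theta_U, x],
\]
where $U$ is any compact open bisection containing $h$. It restricts to an isomorphism $\cH_x^x \cong \cG_x^x$.
\end{lemma}
\begin{proof}
If $h \in U \cap U'$, then $\theta_U$ and $\theta_{U'}$ agree on the neighbourhood $\rho^{-1}(s(U \cap U'))$ of $x$, so the map is well defined. It is onto because $x$ lies in the domain of $t_\mu \theta_U t_\nu^{-1}$ only if $\nu$ is empty. The range $\mu \, r(h)$ of the germ determines $\mu$. Finally, if $[\theta_U,x] = [\theta_{U'},x]$, then $x \in U^{-1}U'$ by Lemma~\ref{lem:fix}~(ii), so $U$ and $U'$ have the same element with source $x$. This proves injectivity. The germ has range $x$ exactly when $\mu$ is empty and $h \in \cH_x^x$, and products are respected because $\theta_U\theta_{U'} = \theta_{UU'}$.
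\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
By Lemma~\ref{lem:Omega}, the unit space $\Omega$ is a Cantor space. By Lemma~\ref{lem:fix}, the interior of $\Fix \sigma$ is closed for every $\sigma \in \cS$; in case (i) it is empty. Thus $\Omega$ is closed in $\cG$, which means that $\cG$ is Hausdorff.

\emph{Isotropy.} Only countably many words occur as fixed points in Lemma~\ref{lem:fix}~(i). By part (ii), all other infinite words have trivial isotropy. Each cylinder contains uncountably many infinite words, so $\cG$ is topologically principal. A finite word $\mu x$ lies in the orbit of $x$, so its isotropy group is isomorphic to $\cH_x^x$ by Lemma~\ref{lem:fibre}. As $\Sigma^*$ is countable, $I(\cG) = I(\cH)$.

\emph{Simplicity and pure infiniteness.} A non-empty open subset of $\Omega$ contains a cylinder $\mu\Omega$ with $\mu$ non-empty. This cylinder meets every orbit, as it contains $t_\mu(w)$ for all $w$, and $t_\mu$ maps it onto the proper subset $\mu\mu\Omega$. So $C^*_r(\cG)$ is simple and purely infinite by (F2). It is clearly unital and separable.

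\emph{Nuclearity, UCT and K-theory.} Let $\pi := \bigoplus_i \lambda_{x_i}$ be the sum of the regular representations of $C^*_r(\cH)$ at the points $x_i$. It acts on $\ell^2\Sigma$, and it is faithful since the $x_i$ are dense in $X$. Let $\Pi$ be the sum of the regular representations of $C^*_r(\cG)$ at the same points. It is faithful by simplicity. Lemma~\ref{lem:fibre} identifies
\[
 \coprod_i \cG_{x_i} = \Sigma^* \times \Sigma = \coprod_{n \geq 1} \Sigma^n,
\]
the germ $(\mu,h) \in \cG_{x_i}$ corresponding to the string $\mu$ followed by the letter $(h,i)$. Hence $\Pi$ acts on $\bigoplus_{n \geq 1} (\ell^2\Sigma)^{\otimes n}$.

For $\sigma \in \cS$, let $1_\sigma$ be the characteristic function of the set of its germs. The operator $\Pi(1_\sigma)$ composes a germ with $\sigma$ where this is possible, and gives $0$ otherwise. Composing with $t_a$ puts $a$ in front of a string. Composing with $\theta_U$ applies $U$ to the first letter: this follows from \eqref{e:rel} for strings of length at least two, and from $\theta_U\theta_{U'} = \theta_{UU'}$ for strings of length one. In other words,
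\[
 \Pi(1_{t_a}) = L_a \qquad \text{and} \qquad \Pi(1_{\theta_U}) = \pi(1_U) \otimes 1.
\]
The functions $1_U$ generate $C^*_r(\cH)$. The C*-algebra generated by the $1_{t_a}$ and $1_{\theta_U}$ contains all $1_\sigma$. In particular, it contains the characteristic functions of the sets $Z(\mu,V)$, and hence $C(\Omega)$. Since the bisections given by $\cS$ cover $\cG$, it is all of $C^*_r(\cG)$. Therefore $\Pi$ is an isomorphism of $C^*_r(\cG)$ onto $\cT(\pi)$. By (F5), $C^*_r(\cG)$ is nuclear, and it is KK-equivalent to $C^*_r(\cH)$ through a unital embedding. So it satisfies the UCT and has the same $K_*$.
\end{proof}

\section{Families of Cartan subalgebras}

We can now prove the theorem from the introduction.

\begin{theorem}
\label{thm:main}
Every UCT Kirchberg algebra $A$ contains Cartan subalgebras $B_\Gamma$, indexed by the non-cyclic countable amenable groups, such that $(A,B_\Gamma) \cong (A,B_\Lambda)$ if and only if $\Gamma \cong \Lambda$. The spectrum of $B_\Gamma$ is the Cantor space for unital $A$, and the product of the Cantor space with $\Nz$ for non-unital $A$.
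\end{theorem}

It remains to supply the input for Theorem~\ref{thm:words}.

\begin{lemma}
\label{lem:H}
Let $A$ be a separable unital C*-algebra and $\Gamma$ a non-cyclic countable amenable group. There is an ample groupoid $\cH_\Gamma$ with compact unit space such that $C^*_r(\cH_\Gamma)$ is nuclear and satisfies the UCT, $K_*(C^*_r(\cH_\Gamma)) \cong K_*(A)$, and $I(\cH_\Gamma)$ consists of the class of $\Gamma$ alone.
\end{lemma}
\begin{proof}
Let $E$ and $v$ be as in (F4). The graph groupoid of $E$ is an ample groupoid over the space of infinite paths, and its reduced C*-algebra is $C^*(E)$, which is nuclear and satisfies the UCT \cite{KPRR,KP}. Its isotropy groups are subgroups of $\Zz$, and they are trivial except at the countably many eventually periodic paths. Let $\cE(M_0,m,M_1)$ be its restriction to the compact open set of paths starting at $v$. The C*-algebra of this restriction is the corner $p_v C^*(E) p_v$, which is full because $E$ is strongly connected. So it is nuclear, satisfies the UCT, and has $K_* \cong (M_0,m,M_1)$. Put
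\[
 \cE_0 := \cE(K_0(A),[1]_0,0), \qquad \cE_1 := \cE(K_1(A),0,0), \qquad \cE_2 := \cE(0,0,\Zz).
\]
Let $\cE_3$ be the groupoid of the graph with one vertex and two loops. It has unit space $\{0,1\}^{\Nz}$ and C*-algebra $\cO_2$. Define
\[
 \cH_\Gamma := \cE_0 \ \amalg \ (\cE_1 \times \cE_2) \ \amalg \ (\cE_3 \times \Gamma),
\]
so that
\[
 C^*_r(\cH_\Gamma) \cong C^*_r(\cE_0) \oplus \big( C^*_r(\cE_1) \otimes C^*_r(\cE_2) \big) \oplus \big( \cO_2 \otimes C^*_r(\Gamma) \big).
\]
All three summands are nuclear, the last one because $\Gamma$ is amenable. The first has $K_* \cong (K_0(A),[1]_0,0)$. The second has $K_* \cong (0,0,K_1(A))$, by the K\"unneth formula. The third is KK-equivalent to $0$, since $\cO_2$ is. Hence $C^*_r(\cH_\Gamma)$ satisfies the UCT and has the same $K_*$ as $A$.

The isotropy groups of $\cE_0$ are cyclic. Those of $\cE_1 \times \cE_2$ are cyclic unless both coordinates are eventually periodic, which happens at only countably many units. Those of $\cE_3 \times \Gamma$ are isomorphic to $\Gamma$ at all but countably many points of $\{0,1\}^{\Nz}$. This gives the claim about $I(\cH_\Gamma)$.
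\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $A$ be unital. We use the same $\cE_0, \dotsc, \cE_3$ for all $\Gamma$. The groupoids $\cH_\Gamma$ then share their unit space, and we also use the same sequence $(x_i)$. Let $\cG_\Gamma$ be the groupoid of words over $\cH_\Gamma$. By Theorem~\ref{thm:words}, Lemma~\ref{lem:H} and (F3), there is an isomorphism $C^*_r(\cG_\Gamma) \cong A$. Let $B_\Gamma$ be the image of $C(\cG_\Gamma^{(0)})$. By (F1), it is a Cartan subalgebra, and its spectrum is the Cantor space.

If $(A,B_\Gamma) \cong (A,B_\Lambda)$, then $\cG_\Gamma \cong \cG_\Lambda$ by (F1). Hence $I(\cG_\Gamma) = I(\cG_\Lambda)$, that is, $\Gamma \cong \Lambda$. Conversely, an isomorphism $\Gamma \cong \Lambda$ gives an isomorphism $\cH_\Gamma \cong \cH_\Lambda$ fixing all units. This induces $\cG_\Gamma \cong \cG_\Lambda$, and thus $(A,B_\Gamma) \cong (A,B_\Lambda)$.

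If $A$ is not unital, then (F3) gives $A \cong A_0 \otimes \cK$ for a unital UCT Kirchberg algebra $A_0$. Take the groupoids $\cG_\Gamma$ for $A_0$, and let $\cR$ be the full equivalence relation on $\Nz$. Then $\cG_\Gamma \times \cR$ is topologically principal, has unit space $\cG_\Gamma^{(0)} \times \Nz$, and satisfies $C^*_r(\cG_\Gamma \times \cR) \cong A$ and $I(\cG_\Gamma \times \cR) = I(\cG_\Gamma)$. The same argument now applies with $\cG_\Gamma \times \cR$ in place of $\cG_\Gamma$.
\end{proof}

\setlength{\parskip}{0cm}
\end{document}
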